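\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\B{\mathbb B}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\cH{\mathcal H}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\wt{\widetilde}
\def\gen#1{\langle #1\rangle}

\begin{document}

\title[A Picard modular surface fibred by curves of Mumford type]
{A Picard modular surface fibred by genus four curves of Mumford type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal genus four curve over the $(2,3,7)$ Shimura
curve of Mumford type, with its elliptic tail removed, is a Picard
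modular surface for $\Q(\sqrt{-7})$. This is a uniformization of a
moduli space by the ball in which the field is neither cyclotomic nor
visible in the Jacobians. The quotient of the Picard modular group by
its reflection subgroup is the Hurwitz triangle group.
\end{abstract}

\maketitle

\section{Introduction}
Quotients of the complex ball have appeared as moduli spaces since
Picard's study of the curves $y^3=x^4+ax^2+bx+c$. In Picard's example
the ball parametrizes the periods of the curves. In many later examples
it cannot be seen in the cohomology of the objects being classified.
This happens for configurations of points on a line \cite{DM}, for
plane quartics \cite{Kondo}, and for cubic surfaces \cite{ACT}, and
Kudla and Rapoport \cite{KR} call the resulting period maps occult.
Each of them is obtained from an auxiliary cyclic cover, so the lattice
is defined over a cyclotomic field. The recent twelve-dimensional
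example of Engel \cite{Engel} is also defined over $\Q(\sqrt{-3})$.
Explicit ball quotients over other fields can be built from line
arrangements \cite{BHH,CHL,Deraux-Klein}, but that construction does not
start from a moduli problem. The question therefore arises whether a
moduli space can have a hidden uniformization of this kind over a field
whose only roots of unity are $\pm1$.

A second source of ball quotients is the equality case of Arakelov's
inequality. Viehweg and Zuo \cite{VZ} showed that equality characterizes
certain families of abelian varieties over Shimura curves. Lu and Zuo
\cite{LZ} studied families of Jacobians by comparing Arakelov's
inequality with the logarithmic Miyaoka--Yau inequality. For a
semistable family of curves of genus four, their comparison makes the
second inequality an equality whenever the first one is. It does not
determine the resulting lattice, nor whether that lattice is arithmetic.
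Until recently, all known Shimura families of curves of genus at least
four came from Galois covers. Bouchet, Hanselman, Pieper, and Schiavone
\cite{BHPS} then found two families whose Jacobians are the abelian
fourfolds of Mumford \cite{Mumford}. Their hyperelliptic family is
$$
C_t:\quad y^2=t\,x\,g(x,t),
$$
where
\begin{equation}\label{eq: g}
\begin{split}
g(x,t)={}&\Bigl(t-\frac{27}{16}\Bigr)x^9-\frac{567}{64}x^8
 -\frac{189}4tx^7-\Bigl(84t^2+\frac{189}4t\Bigr)x^6\\
&-189t^2x^5-\frac{189}2t^2x^4+84t^3x^3+108t^3x^2-28t^4.
\end{split}
\end{equation}
The base is the Shimura curve of the triangle group
$\Delta=\Delta(2,3,7)$, and the Jacobian of a very general member has
endomorphism ring $\Z$.

The purpose of this paper is to determine the lattice that uniformizes
this family, and in doing so to answer the question above. We need some
notation. Regard $t$ as the Hauptmodul $\H\to\P^1$ of $\Delta$ with
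ramification indices $2,7,3$ over $0,1,\infty$. After a quadratic twist,
the curves $C_t$ form a family of stable curves $\wt S\to\H$ with smooth
total space (see Section \ref{subsection: model}). Its singular fibres
lie over $t=1$, and each consists of a curve of genus three and an
elliptic tail. Let $\wt S^\circ$ be the complement of the tails. An
extension $\wt\Delta$ of $\Delta$ by the hyperelliptic involution acts
on $\wt S$. The orbifold
$$
\mathcal C^\circ=\wt\Delta\backslash\wt S^\circ
$$
parametrizes the curves of the family together with a point not lying on
a tail.

On the other side, put $\theta=i\sqrt7$, $\alpha=(1+\theta)/2$, and
$\O=\Z[\alpha]$. Let $L$ be $\O^3$ with the Hermitian form
\begin{equation}\label{eq: form}
\gen{z,z'}=\theta(z_1\overline{z_3'}-z_3\overline{z_1'})
 +z_2\overline{z_2'}
\end{equation}
of signature $(2,1)$. Let $\B$ be the ball of negative lines in $\C^3$,
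and let $\Gamma_L=\mathrm U(L)/\{\pm1\}$. The Picard modular surface
$\Gamma_L\backslash\B$ parametrizes abelian threefolds with
multiplication by $\O$ and a polarization of type $(1,1,7)$.

\begin{Theorem}\label{theorem: main}
There is an isomorphism of complex orbifolds
$$
\mathcal C^\circ\simeq\Gamma_L\backslash\B.
$$
The elliptic tail corresponds to the unique cusp of $\Gamma_L$.
\end{Theorem}

In particular, this Picard modular surface fibres over the Hurwitz
orbifold. Earlier examples of fibred ball quotients include those of
Livn\'e \cite{Livne} and the forgetful maps between Deligne--Mostow
quotients \cite{Deraux-forgetful}. By a reflection we shall mean a
nontrivial element that fixes a complex curve in $\B$ pointwise.

\begin{Corollary}\label{corollary: reflections}
Let $\mathcal R$ be the subgroup of $\Gamma_L$ generated by all its
reflections. Then $\mathcal R$ is generated by nine reflections of order
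two, and
$$
\Gamma_L/\mathcal R\simeq\Delta(2,3,7).
$$
\end{Corollary}

The theorem also allows us to intersect the curves $C_t$ with the
special curves of the Picard modular surface. For $n\ge1$, consider the
$\Gamma_L$-invariant divisor
$$
Z(n)=\sum_{v\in L/\pm1,\ \gen{v,v}=n}v^\perp
$$
on $\B$. For $t\neq0,1,\infty$, let $d(n)$ be the degree of its pullback
under $C_t\to\mathcal C^\circ$. This number does not depend on $t$.

\begin{Theorem}\label{theorem: degrees}
Let $\chi=\left(\frac{-7}{\cdot}\right)$, and write
$\eta(z)^3\eta(7z)^3=\sum_{n\ge1}a(n)q^n$. Then, for all $n\ge1$,
$$
d(n)=\frac78\sum_{m\mid n}m^2\bigl(\chi(m)+\chi(n/m)\bigr)-\frac34a(n).
$$
\end{Theorem}

Let us describe the proof of Theorem \ref{theorem: main}. Over the Klein
quartic the family becomes a smooth projective surface $S$. It contains
a section $W$ of Weierstrass points and a divisor $E$ made of $24$
elliptic tails. By computing intersection numbers we find that
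\begin{equation}\label{eq: canonical}
K_S\equiv6W+5E-18F,
\end{equation}
where $F$ is a fibre. We use this relation twice. First, it gives
equality in the Miyaoka--Yau inequality, in accordance with \cite{LZ},
so that $\mathcal C^\circ=\Gamma\backslash\B$ for some lattice $\Gamma$.
Second, it shows that $W\cup E$ supports an ample divisor. By the
Lefschetz theorem, $\Gamma$ is then generated by the stabilizer of a cusp
and the stabilizer of a disc lying over $W$. Both groups can be written
down exactly, because the tail has complex multiplication by $\O$ and
the Weierstrass section turns out to be the classical modular curve.

\begin{Remark}
The isomorphism comes from a uniformization theorem. We do not know a
geometric construction of the abelian threefold from the pointed curve.
We also expect that $\Gamma_L\backslash\B$ is the limiting member of the
series of ball quotients attached to Klein's $21$ lines in
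\cite{BHH,CHL,Deraux-Klein}, but we neither prove nor use this.
\end{Remark}

\section{Ball quotients and their cusps}
This section fixes coordinates on $\B$ and collects the general results
that will be needed.

\subsection{The stabilizer of a cusp}
Representing a negative line by $(\tau,w,1)$, we have
$$
\B=\{(\tau,w)\in\C^2:\ 2\sqrt7\,\operatorname{Im}\tau>|w|^2\}.
$$
Let $\infty$ be the boundary point $(1,0,0)$. For $a\in\C$ and $c\in\R$,
the Heisenberg translation $n(a,c)$ is defined by
$$
n(a,c)(\tau,w)=\Bigl(\tau+\overline aw+\frac{c+\theta|a|^2}2,\
 w+\theta a\Bigr).
$$
We call it vertical if $a=0$. The stabilizer of $\infty$ in
$\operatorname{Aut}(\B)$ is generated by the translations and the maps
$(\tau,w)\mapsto(|\lambda|^2\tau,\lambda w)$, $\lambda\in\C^\times$.
Conjugation by such a map sends $n(a,c)$ to $n(\lambda a,|\lambda|^2c)$.
We have
$$
n(a,c)\,n(a',c')=n\bigl(a+a',\,c+c'+\theta(\overline aa'-a\overline{a'})
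\bigr).
$$
Put
$$
T=n(0,2):(\tau,w)\mapsto(\tau+1,w),\qquad r:(\tau,w)\mapsto(\tau,-w).
$$
Then $r\,n(a,c)\,r=n(-a,c)$, and consequently
\begin{equation}\label{eq: Heisenberg}
[\,n(1,c),n(\alpha,c')\,]=T^{-7},\qquad
\bigl(n(a,c)\,r\bigr)^2=n(0,2c).
\end{equation}
The involutions fixing $\infty$ are therefore the elements $n(a,0)r$.
The fixed set of $n(a,0)r$ is the disc $w=\theta a/2$.

\begin{Lemma}\label{lemma: integral stabilizer}
The stabilizer of $\infty$ in $\Gamma_L$ is generated by $r$ and the
translations $n(a,c)$ with $a\in\O$, $c\in\Z$, and
$c\equiv|a|^2\pmod2$.
\end{Lemma}

\begin{proof}
An element of $\mathrm U(L)$ fixing $\infty$ is upper triangular. Its
diagonal entries lie in $\O^\times=\{\pm1\}$, and the first and last are
equal. Up to sign and multiplication by $r$, it is thus the matrix
$$
\begin{pmatrix}1&\overline a&(c+\theta|a|^2)/2\\0&1&\theta a\\0&0&1
\end{pmatrix}
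$$
of a translation. This matrix has entries in $\O$ exactly under the
stated conditions.
\end{proof}

\subsection{Uniformization}
We use the following logarithmic form of Yau's theorem, in which $e$
denotes the topological Euler number.

\begin{theorem}[\cite{Kobayashi,TY}]\label{theorem: uniformization}
Let $S$ be a smooth projective surface, and let $E\subset S$ be a
disjoint union of smooth elliptic curves. Suppose that $K_S+E$ is nef
and big, that it has positive degree on every curve not contained in
$E$, and that
$$
(K_S+E)^2=3e(S\setminus E).
$$
Then $S\setminus E\simeq\Gamma_0\backslash\B$ for a torsion-free lattice
$\Gamma_0\subset\operatorname{Aut}(\B)$.
\end{theorem}

In this situation the cusps of $\Gamma_0$ correspond to the ends of
$S\setminus E$, that is, to the components of $E$. The next lemma is the
standard identification of $S$ with the toroidal compactification.

\begin{Lemma}\label{lemma: ends}
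In Theorem \ref{theorem: uniformization}, let $E_0$ be a component of $E$
with $E_0^2<0$. Assume that it corresponds to the cusp $\infty$, and let
$N_0$ be the stabilizer of $\infty$ in $\Gamma_0$.
\begin{enumerate}
\item The group $N_0$ consists of translations $n(a,c)$, and the numbers
$a$ that occur form a lattice $\Lambda\subset\C$.
\item For a sufficiently small horoball $\cH$ at $\infty$, the quotient
$N_0\backslash\cH$ is a punctured neighbourhood of $E_0$. The map
$w:N_0\backslash\cH\to\C/\theta\Lambda$ extends holomorphically over
$E_0$ and identifies $E_0$ with $\C/\theta\Lambda$.
\item The commutator subgroup of $N_0$ has index $-E_0^2$ in the group of
vertical translations of $N_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The end in question is $N_0\backslash\cH$. The group $N_0$ preserves the
horospheres and contains a lattice of translations with finite index.
The same end is the product of a half-line with a circle bundle over
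$E_0$. Hence $N_0$ is a central extension of $\Z^2$ by $\Z$, and is
nilpotent. Suppose that an element of $N_0$ acted on $w$ with linear
part $\lambda\neq1$. Its iterated commutators with a translation
$n(a,c)$, $a\ne0$, would have first coordinates $(\lambda-1)^ka\neq0$,
contradicting nilpotence. This proves (1).

It follows that $N_0\backslash\cH$ is a punctured disc bundle in a line
bundle over $\C/\theta\Lambda$, whose degree is minus the index in (3).
Contract the zero section of this bundle, and also the curve $E_0$, to
normal points. The identification of their punctured neighbourhoods
extends continuously over these points, hence holomorphically by
normality. It therefore lifts to the minimal resolutions, which gives
(2) and (3).
\end{proof}

\subsection{Special curves}
The quadratic form $\gen{v,v}$ on $L\simeq\Z^6$ has level $7$ and
character $\chi$. The theorem of Kudla and Millson, which extends that
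of Hirzebruch and Zagier \cite{HZ}, takes the following form in our case.

\begin{theorem}[\cite{KM}]\label{theorem: KM}
Let $\Gamma'\subset\Gamma_L$ be a torsion-free subgroup of finite index,
and let $C$ be a compact $2$-cycle in $\Gamma'\backslash\B$. Then there
is a form in $M_3(\Gamma_0(7),\chi)$ whose $n$th Fourier coefficient is
$C\cdot Z(n)$ for every $n\ge1$.
\end{theorem}

This is usually stated for congruence subgroups. For general $\Gamma'$,
pull $C$ back to the quotient by the intersection of $\Gamma'$ with a
torsion-free congruence subgroup, and then push it forward to the
congruence quotient. This multiplies all the numbers $C\cdot Z(n)$ by
the same constant.

\section{The family of Mumford type}
Here we construct the stable model of the family and compute the
intersection numbers on it. Everything is deduced directly from
\eqref{eq: g}. The semistable reduction of the family is also determined
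in \cite{BHPS}. Write $f(x,t)=x\,g(x,t)$, regarded as a binary form of
degree $10$ in $x$.

\subsection{The branch points}
Expanding \eqref{eq: g} at $t=1$, one finds
\begin{equation}\label{eq: expansion}
\begin{split}
g(x,1)&=-\tfrac1{64}(x+2)^7(44x^2-49x+14),\\
\partial_tg(x,1)&=\tfrac14(x+2)^4(4x^5-32x^4-29x^3+11x^2+56x-28),\\
\tfrac12\partial_t^2g(-2,1)&=-1728.
\end{split}
\end{equation}
Hence
\begin{equation}\label{eq: cluster}
\sigma^{-14}g(-2+\sigma^2X,\,1+\sigma^7)=-\tfrac92(X^7+384)+O(\sigma).
\end{equation}
Moreover, every monomial $x^it^k$ of $g$ satisfies $i+2k\ge8$ and
$i+3k\le12$. Therefore
$$
f_0(X,\sigma)=\sigma^{-9}f(\sigma X,\sigma^2),\qquad
f_\infty(X,\sigma)=\sigma^{13}f(X/\sigma,\sigma^{-3})
$$
are polynomials in $X$ and $\sigma$.

\begin{Lemma}\label{lemma: discriminant}
The forms $f(x,t)$ with $t\in\C\setminus\{0,1\}$, and the forms
$f_0(X,0)$ and $f_\infty(X,0)$, have ten distinct roots on $\P^1$.
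The polynomial $g$ is irreducible over $\C(t)$.
\end{Lemma}

\begin{proof}
Let $D(t)$ be the discriminant of $f$. Replacing a form $\varphi(X)$ of
degree $10$ by $c\,\varphi(\lambda X)$ multiplies its discriminant by
$c^{18}\lambda^{90}$. So the discriminants of $f_0$ and $f_\infty$ are
$\sigma^{-72}D(\sigma^2)$ and $\sigma^{144}D(\sigma^{-3})$. Since both
are polynomials, $t^{36}$ divides $D$ and $\deg D\le48$.

Now let $t=1+\sigma^7$. By \eqref{eq: expansion}, three roots of $f$
tend to distinct points other than $-2$. By \eqref{eq: cluster}, the
other seven tend to $-2$, and their pairwise differences have order
exactly $2$ in $\sigma$. Thus $D$ has order $7\cdot6\cdot2=84$ in
$\sigma$, that is, order $12$ at $t=1$. We conclude that $D$ is a nonzero
constant times $t^{36}(t-1)^{12}$, which proves the first assertion.

The monodromy at $t=\infty$ permutes the nine roots of $g$ in three
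cycles of length three, because
$f_\infty(X,0)=X(X^9-84X^6+84X^3-28)$. The monodromy at $t=1$ contains a
cycle of length seven. An orbit of the monodromy group containing that
cycle has size divisible by three, and so consists of all nine roots.
\end{proof}

\subsection{The stable model}\label{subsection: model}
Let $Y=\Delta_0\backslash\H$ be the Klein quartic, where $\Delta_0$ is a
torsion-free normal subgroup of index $168$ in $\Delta$. The curve $Y$
has genus three, and it has $84$, $24$, and $56$ points over $t=0$, $1$,
and $\infty$, respectively. Since $84$ is even and
$\operatorname{Pic}^0(Y)$ is divisible, there is a rational function $h$
on $Y$ whose order is odd precisely at the points over $t=0$. Let
$S\to Y$ be the relatively minimal smooth projective model of
$$
y^2=h\,t\,f(x,t),
$$
and let $\iota$ be the hyperelliptic involution. Let $W$ be the section
$x=y=0$.

\begin{Lemma}\label{lemma: fibres}
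The fibres of $S\to Y$ are smooth except at the $24$ points over $t=1$.
Each singular fibre consists of a curve of genus three and an elliptic
curve $E_j$, which meet transversally at one point. Furthermore:
\begin{enumerate}
\item The node is an isolated fixed point of $\iota$ on $S$. Each of the
other three fixed points of $\iota$ on $E_j$ lies on a curve of fixed
points.
\item There is an isomorphism $E_j\simeq\C/\O$ that sends $W\cap E_j$
to $0$. Any such isomorphism sends the node to $1/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Locally on $Y$, a function of even order is a square. The function $ht$
has odd order exactly over $t=0$ and $t=\infty$. Thus, for a suitable
local parameter $\sigma$, the family is $y^2=f_0(X,\sigma)$ over $t=0$,
it is $y^2=f_\infty(X,\sigma)$ over $t=\infty$, and it is $y^2=f(x,t)$
elsewhere. By Lemma \ref{lemma: discriminant}, the fibres with $t\neq1$
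are smooth.

Over $t=1+\sigma^7$, put $u=x+2$ and $X=u/\sigma^2$. Take the model of
the $x$-line whose special fibre consists of the $u$-line and the
$X$-line. It has local equation $uv=\sigma^2$ at their intersection,
where $v=1/X$. By \eqref{eq: expansion} and \eqref{eq: cluster}, the ten
roots of $f$ specialize to distinct smooth points of this fibre. The
normalized double cover has the components
$$
y^2=x(x+2)(44x^2-49x+14)\qquad\text{and}\qquad y^2=X^7+384.
$$
Near $u=v=0$, the function $f$ is $u^7$ times a unit. So the cover has
local coordinates $\xi=\sqrt u$ and $\xi'=\sigma/\xi$ there. It is
smooth, the fibration is $\sigma=\xi\xi'$, and $\iota$ acts by
$(\xi,\xi')\mapsto(-\xi,-\xi')$. This proves the description of the fibre
and (1).

The substitution $U=48x/(x+2)$ transforms the elliptic component into
$$
y^2=U(U^2-21U+112),
$$
with the node at $U=\infty$ and $W\cap E_j$ at $U=0$. This curve has
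$j$-invariant $-3375$, so it is isomorphic to $\C/\O$. Its quotient by
the $2$-torsion point $(0,0)$ is $y^2=U(U^2+42U-7)$, which has
$j$-invariant $255^3$. On the other hand, the points
$\alpha/2=1/\overline\alpha$ and $\overline\alpha/2=1/\alpha$ generate
kernels of endomorphisms of $\C/\O$, and the quotients by them have
$j$-invariant $-3375$. The difference of our two points must therefore
be the remaining $2$-torsion point $1/2$.
\end{proof}

Let $\wt S=S\times_Y\H$. For $\gamma\in\Delta$, the meromorphic function
$\gamma^*h/h$ on $\H$ has even order everywhere, so it is a square
$k_\gamma^2$. The two maps
$$
(z,x,y)\longmapsto(\gamma z,\,x,\,\pm k_\gamma(z)y)
$$
extend to automorphisms of $\wt S$, by the local equations above. They
form the group $\wt\Delta$ of the introduction. This group contains the
covering group $\Delta_0$ of $\wt S\to S$ with index $336$. It preserves
the preimage $\wt W$ of $W$, and it permutes the elliptic tails
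transitively. The stabilizer of a tail is cyclic of order $14$. In the
local model $y^2=f(x,1+\sigma^7)$, it is generated by $\iota$ and
\begin{equation}\label{eq: rho}
\rho:(\sigma,x,y)\longmapsto(e^{2\pi i/7}\sigma,x,y).
\end{equation}
Note that $\rho$ fixes the tail pointwise.

\subsection{Intersection numbers}
Put $E=E_1+\cdots+E_{24}$ and $S^\circ=S\setminus E$.

\begin{Proposition}\label{proposition: intersections}
The numerical equivalence \eqref{eq: canonical} holds, the divisor
$6W+5E$ is ample, and $S^\circ\simeq\Gamma_0\backslash\B$ for a
torsion-free lattice $\Gamma_0$.
\end{Proposition}

\begin{proof}
The function $x$ vanishes to order two along $W$, and so defines a
rational section of the square of the conormal bundle of $W$. That line
bundle is generated by $x$ where $t\neq0,\infty$. It is generated by
$X=x/\sigma$ at the $84$ points over $t=0$, and by $X=\sigma x$ at the
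$56$ points over $t=\infty$. Hence $-2W^2=84-56$. Together with
Lemma \ref{lemma: fibres} and adjunction, this gives
$$
W^2=-14,\quad E_j^2=-1,\quad W\cdot E_j=1,
$$
$$
K_S\cdot W=18,\quad K_S\cdot E_j=1,\quad K_S\cdot F=6.
$$
On the generic fibre, six times a Weierstrass point is a canonical
divisor. So $K_S\equiv6W+\sum b_jE_j+cF$ for some $b_j$ and $c$.
Intersecting with $E_j$ gives $b_j=5$. Intersecting with $W$ then gives
$18=-84+120+c$. This proves \eqref{eq: canonical}, and we obtain
$$
K_S^2=6\cdot18+5\cdot24-18\cdot6=120.
$$

The surface $S$ contains no rational curve, since $Y$ and all components
of the fibres have positive genus. Hence $K_S$ is nef. An irreducible
curve orthogonal to $K_S$ would have negative self-intersection by the
Hodge index theorem, and would then be rational by adjunction. Thus
$K_S$ is ample, and so is $6W+5E\equiv K_S+18F$.

Finally, $K_S+E$ has degree zero on each $E_j$ and positive degree on
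every other curve. We have
$$
(K_S+E)^2=120+48-24=144,\qquad e(S^\circ)=(-4)(-6)+24=48.
$$
So Theorem \ref{theorem: uniformization} applies.
\end{proof}

\section{The uniformizing group}
Since $\wt S^\circ$ is a connected covering of $S^\circ$, its universal
cover is $\B$. Let $\Gamma\subset\operatorname{Aut}(\B)$ be the group of
all lifts of elements of $\wt\Delta$. Then
$\mathcal C^\circ=\Gamma\backslash\B$, and there is an exact sequence
\begin{equation}\label{eq: sequence}
1\longrightarrow\pi_1(\wt S^\circ)\longrightarrow\Gamma
\longrightarrow\wt\Delta\longrightarrow1.
\end{equation}
The group $\Gamma$ contains $\Gamma_0$ with index $336$. It is thus a
lattice, with orbifold Euler number $48/336=1/7$. It has a single cusp,
because $\wt\Delta$ is transitive on the tails. We have to show that
$\Gamma$ is conjugate to $\Gamma_L$.

\subsection{Determination of the stabilizer of the cusp}
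We may assume that $\infty$ is a cusp of $\Gamma$. Denote its stabilizer
by $\Gamma_\infty$, and the corresponding tail of $\wt S$ by $E_0$. Put
$\wt W^\circ=\wt W\cap\wt S^\circ$ and
$$
M=\{(\tau,w)\in\B:\ w=0\}.
$$

\begin{Proposition}\label{proposition: cusp}
After conjugating $\Gamma$ by an element fixing $\infty$, we may assume
that $\Gamma_\infty$ equals the stabilizer of $\infty$ in $\Gamma_L$, and
that $M$ is a component of the preimage of $\wt W^\circ$.
\end{Proposition}

\begin{proof}
A neighbourhood of $E_0$ in $\wt S$ maps isomorphically to its image in
$S$. So we may use the notation of Lemma \ref{lemma: ends}, and
$\Gamma_\infty/N_0=\gen{\iota,\rho}$. We take the horoball $\cH$ so small
that it is disjoint from its images under
$\Gamma\setminus\Gamma_\infty$.

By Lemma \ref{lemma: fibres}(2), after a conjugation we have
$\Lambda=\O$. Since $E_0^2=-1$, Lemma \ref{lemma: ends}(3) and
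\eqref{eq: Heisenberg} show that the vertical translations in $N_0$ form
the group $\gen{T^7}$. Let $N$ be the preimage of $\gen\rho$ in
$\Gamma_\infty$. As $\rho$ acts trivially on $E_0=\C/\theta\O$, every
element of $N$ is a translation $n(a,c)$ with $a\in\O$. Because
$[N:N_0]=7$, the vertical translations in $N$ form the group $\gen T$.
Thus there is a function $c:\O\to\R/2\Z$ such that
$$
N=\{n(a,c):\ a\in\O,\ c\equiv c(a)\bmod2\}.
$$

We next relate the involutions of $\Gamma_\infty$ to the fixed curves
of $\iota$. Suppose that a curve of fixed points of $\iota$ meets $E_0$
at a point $e$. Take a point $b\neq e$ of this curve close to $e$, and
lift it to $\wt b\in\cH$. The lift of $\iota$ that fixes $\wt b$ is an
involution, and it lies in $\Gamma_\infty$ by the choice of $\cH$. So it
equals $n(a,0)r$ for some $a\in\C$, and the disc $w=\theta a/2$ maps into
the given curve. In particular, $w$ is constant on that curve near $e$,
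and $e$ is the class of $\theta a/2$. Conversely, an involution $n(a,0)r$
of $\Gamma_\infty$ maps to $\iota$, since $N_0$ is torsion-free. Its
fixed disc gives a curve of fixed points of $\iota$ through the class of
$\theta a/2$.

Apply this first to $\wt W$. After conjugating by a translation, which
preserves the normalizations made so far, we may assume that the
resulting involution is $r$. Then $M$ is a component of the preimage of
$\wt W^\circ$, the point $\wt W\cap E_0$ is the origin of $\C/\theta\O$,
and $\Gamma_\infty=\gen{N,r}$. By the second formula in
\eqref{eq: Heisenberg}, $c(a)$ is an integer for every $a\in\O$.

Now $c(a)$ is even if and only if $n(a,0)r\in\Gamma_\infty$. Conjugation
by $N$ moves the fixed discs by arbitrary elements of $\theta\O$. So
$c(a)$ is even if and only if the class of $\theta a/2$ lies on a curve
of fixed points of $\iota$. By Lemma \ref{lemma: fibres}, this holds if
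and only if $a\not\equiv1\pmod{2\O}$. Since $2$ splits in $\O$, the last
condition says that $|a|^2$ is even. Hence $c(a)\equiv|a|^2\pmod2$, and
Lemma \ref{lemma: integral stabilizer} finishes the proof.
\end{proof}

\subsection{Determination of the stabilizer of the disc}
Let $\Gamma_M$ be the stabilizer of $M$ in $\Gamma$. We identify $M$ with
the upper half-plane by means of $\tau$.

\begin{Proposition}\label{proposition: disc}
The map $\Gamma_M\to\wt\Delta$ is surjective. After a further conjugation
by a vertical translation, $\Gamma_M$ acts on $M$ through $\PSL(2,\Z)$
and is contained in $\Gamma_L$.
\end{Proposition}

\begin{proof}
The curve $\wt W^\circ\simeq\H\setminus t^{-1}(1)$ is connected and
stable under $\wt\Delta$, and $M\to\wt W^\circ$ is its universal
covering. Hence every element of $\wt\Delta$ has a lift preserving $M$,
and the group induced by $\Gamma_M$ on $M$ consists of all lifts of
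elements of $\Delta$. This is the covering group of the map
$t:M\to\P^1\setminus\{1\}$, which is ramified to order $2$ over $0$, to
order $3$ over $\infty$, and nowhere else. It is therefore a triangle
group of type $(2,3,\infty)$, and is conjugate to $\PSL(2,\Z)$.

By Proposition \ref{proposition: cusp}, we have
$\Gamma_M\cap\Gamma_\infty=\gen{T,r}$. So $\infty$ is a cusp of width one
for this triangle group, and the conjugation can be effected by a real
translation of $\tau$. Vertical translations commute with
$\Gamma_\infty$ and preserve $M$, so Proposition \ref{proposition: cusp}
remains in force.

An element of $\Gamma_M$ is now represented by a matrix acting on
$(z_1,z_3)$ by some $A\in\SL(2,\Z)$ and on $z_2$ by a scalar $u$ with
$|u|=1$. The pair $(A,u)$ is determined up to sign, so $u^2$ is a
character of $\Gamma_M$. An element fixing $M$ pointwise maps to $1$ or
$\iota$ in $\wt\Delta$. Since the kernel in \eqref{eq: sequence} acts
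freely, such an element is $1$ or $r$. Thus the character $u^2$ factors
through $\PSL(2,\Z)$. It is trivial on $T$, whose conjugates generate
$\PSL(2,\Z)$. Hence $u=\pm1$, and the matrix lies in $\mathrm U(L)$.
\end{proof}

\begin{Proposition}\label{proposition: generation}
The group $\Gamma$ is generated by $\Gamma_\infty$ and $\Gamma_M$.
\end{Proposition}

\begin{proof}
Let $H$ be the subgroup that they generate. Choose disjoint tubular
neighbourhoods $U_j$ of the curves $E_j$ in $S$. Choose a thin tubular
neighbourhood $U_W$ of $W$ whose discs lie in the fibres of $S\to Y$, in
such a way that each $(U_j\cap U_W)\setminus E$ is connected. Let $U$ be
the union of $U_W$ and the $U_j$.

By Proposition \ref{proposition: intersections}, some multiple of
$6W+5E$ is very ample. Hence $U$ contains a general member $D$ of a very
ample linear system. The Lefschetz theorem for quasi-projective
varieties \cite[Theorem 1.1]{FL} says that
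$\pi_1(D\setminus E)\to\pi_1(S^\circ)$ is surjective. So
$\pi_1(U\setminus E)\to\pi_1(S^\circ)=\Gamma_0$ is surjective as well.

The space $U_W\setminus E$ retracts onto $W\setminus E$. By van Kampen's
theorem, $\Gamma_0$ is generated by the images of $\pi_1(W\setminus E)$
and of the groups $\pi_1(U_j\setminus E_j)$, the latter being joined to
the base point by paths in $W\setminus E$. Lift the base point to $M$.
The first group then lies in $\Gamma_M$. The group attached to $E_j$
fixes a cusp $\kappa_j$, and it contains a parabolic element of
$\Gamma_M$, namely the loop in $W$ around $W\cap E_j$. So $\kappa_j$ is a
cusp of $\PSL(2,\Z)$ on the boundary of $M$. It follows that
$\kappa_j\in\Gamma_M\infty$, and the stabilizer of $\kappa_j$ lies
in $H$.

Thus $H$ contains $\Gamma_0$, and in particular the kernel in
\eqref{eq: sequence}. Since $\Gamma_M$ maps onto $\wt\Delta$, we have
$H=\Gamma$.
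\end{proof}

\subsection{Proof of Theorem \ref{theorem: main}}
Propositions \ref{proposition: cusp}, \ref{proposition: disc}, and
\ref{proposition: generation} give $\Gamma\subset\Gamma_L$. The index is
finite, because $\Gamma$ is a lattice and $\Gamma_L$ is discrete. Let
$\delta\in\Gamma_L$. Then $\delta\infty$ is a parabolic fixed point of
$\Gamma_L$, and hence of $\Gamma$. As $\Gamma$ has one cusp,
$\delta\infty=\gamma\infty$ for some $\gamma\in\Gamma$. By Proposition
\ref{proposition: cusp}, $\gamma^{-1}\delta\in\Gamma_\infty$. Therefore
$\Gamma=\Gamma_L$.\qed

\subsection{Proof of Corollary \ref{corollary: reflections}}
Let $\mathcal K$ be the kernel of the surjection
$\Gamma\to\wt\Delta\to\Delta$. Every fibre of $S^\circ\to Y$ is reduced
and the general fibre $C$ is connected. Hence the sequence
$$
\pi_1(C)\longrightarrow\pi_1(S^\circ)\longrightarrow\pi_1(Y)
\longrightarrow1
$$
is exact \cite[Lemma 1.5]{Nori}. Equivalently, if $C$ is viewed as a
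fibre of $\wt S$, its preimage $\wt C$ in $\B$ is connected. The map
$\wt C\to C/\iota\simeq\P^1$ is a Galois covering with group
$\mathcal K$, branched to order two over ten points. So $\mathcal K$ is
generated by nine of the local monodromies. These are reflections, since
the fixed locus of $\iota$ is a curve near each Weierstrass point of $C$.

It remains to see that every reflection lies in $\mathcal K$. The image
of a reflection in $\wt\Delta$ fixes a curve of $\wt S^\circ$ pointwise.
If its image in $\Delta$ were nontrivial, that curve would lie in the
fibre over an elliptic point. Such a fibre carries the nonconstant
function $X$, equal to $x/\sigma$, $\sigma x$, or $(x+2)/\sigma^2$
according as the point has order $2$, $3$, or $7$. A nontrivial rotation
of $\sigma$ multiplies $X$ by a root of unity different from $1$, and so
fixes no curve in this fibre. Hence $\mathcal R=\mathcal K$.\qed

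\subsection{Proof of Theorem \ref{theorem: degrees}}
A smooth fibre $C$ is a compact curve in $S^\circ$. By Theorem
\ref{theorem: KM}, the numbers $d(n)=C\cdot Z(n)$ are the Fourier
coefficients of a form in $M_3(\Gamma_0(7),\chi)$. We compute three of
them.

If $\gen{v,v}$ is $1$ or $2$, then $z\mapsto z-2\gen{z,v}v/\gen{v,v}$ is
a reflection in $\Gamma_L$. By the preceding proof, it maps to $\iota$.
So $v^\perp$ lies over the fixed locus of $\iota$, which meets $C$
transversally at the ten Weierstrass points. The discs over the point
$x=0$ are $\Gamma$-translates of $M=(0,1,0)^\perp$. Since $g$ is
irreducible, the discs over the other nine points also belong to a
single $\Gamma$-orbit. By the proof of Proposition
\ref{proposition: cusp}, this orbit contains the disc $w=\theta\alpha/2$,
which is $(1,\alpha,0)^\perp$.

Up to sign, $\O\cdot(0,1,0)$ contains one vector of norm $1$ and two of
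norm $2$, while $\O\cdot(1,\alpha,0)$ contains none of norm $1$ and one
of norm $2$. Moreover, \eqref{eq: form} shows that
$\gen{v,v}\equiv|v_2|^2\pmod7$, so no vector has norm $3$. Thus
$$
d(1)=1,\qquad d(2)=2+9=11,\qquad d(3)=0.
$$

The space $M_3(\Gamma_0(7),\chi)$ has the basis
\begin{align*}
G_1&=\sum_{n\ge1}\sum_{m\mid n}\chi(n/m)m^2q^n=q+5q^2+8q^3+\cdots,\\
G_2&=-\frac87+\sum_{n\ge1}\sum_{m\mid n}\chi(m)m^2q^n
 =-\frac87+q+5q^2-8q^3+\cdots,\\
G_3&=\eta(z)^3\eta(7z)^3=q-3q^2+5q^4+\cdots.
\end{align*}
The only combination whose coefficients of $q,q^2,q^3$ are $1,11,0$ is
$\frac78(G_1+G_2)-\frac34G_3$. This gives the stated formula.\qed

\end{document}
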